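# Coagulation with multiple fragmentation at unbounded rates: well-posedness under the optimal moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cepeda proved that the coagulation multiple-fragmentation equation is well posed for kernels of homogeneity λ ∈ (0,1] when the fragmentation rate F is bounded. We remove the boundedness assumption. For F(x) = x^α with any α ≥ 0 and mass-preserving splitting, there is a unique mass-conserving solution as soon as the initial mass and the initial moment of order λ are finite. For λ = 1, finite mass alone gives well-posedness for every real α, including the shattering range α < 0. We also determine exactly which moment is needed at infinity. Finally, we show that some control of F′ is indispensable: for K(x,y) = x+y and F(x) = x sin²(πx), two mass-conserving solutions can start from the same datum, even if it has a finite moment of any prescribed order below 2.

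## 1. Introduction

### 1.1 Setting

Fix $\lambda\in(0,1]$. For a measure $c$ on $(0,\infty)$, write $\langle c,\phi\rangle=\int\phi\,dc$ and $M_r(c)=\langle c,x^r\rangle$. Put $D\phi(x)=x\phi'(x)$. All functions are extended by $\phi(0)=0$.

Particles of masses $x,y$ merge at rate $K(x,y)$. A particle of mass $x$ splits into $\theta_1x,\theta_2x,\dots$ at rate $F(x)\beta(d\theta)$, where $\beta$ is a possibly infinite measure on
$$\Theta=\Big\{\theta:\ 1>\theta_1\ge\theta_2\ge\dots\ge0,\ \sum_i\theta_i\le1\Big\}.$$
We assume $\beta\neq0$; pure coagulation is the case $F=0$. We call $\beta$ *conservative* if $\sum_i\theta_i=1$ a.e. Set
$$A\phi(x,y)=\phi(x+y)-\phi(x)-\phi(y),\qquad Q(c,\phi)=\frac12\iint K\,A\phi\;c(dx)c(dy),$$
$$B\phi(x)=\int_\Theta\Big[\sum_i\phi(\theta_ix)-\phi(x)\Big]\beta(d\theta).$$

Let $\mathrm{Lip}_c$ be the space of Lipschitz functions with compact support in $(0,\infty)$. A *weak solution* is a vaguely continuous family $(c_t)_{t\ge0}$ of nonnegative measures, with $M_\lambda(c_t)$ locally bounded, such that
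$$\langle c_t,\phi\rangle=\langle c_0,\phi\rangle+\int_0^t\big[Q(c_s,\phi)+\langle c_s,FB\phi\rangle\big]ds\qquad(\phi\in \mathrm{Lip}_c),\tag{1.1}$$
with absolutely convergent integrals.

Our hypotheses are the following.

- **(K)** $K\ge0$ is symmetric and locally Lipschitz, and $K+x|\partial_xK|\le\kappa\,(x\vee y)^\lambda$.
- **(F)** $F\ge0$ is locally Lipschitz on $(0,\infty)$, and $|DF|\le\kappa(1+F)$.
- **(β)** $\int b\,d\beta<\infty$, where $b(\theta)=1-\theta_1+\sum_{i\ge2}\theta_i^\lambda$.

Condition (K) is a rewriting of the hypothesis on $K$ in [6]. Condition (F) holds for every real power of $x$.

### 1.2 Previous results

Fournier and Laurençot [7] proved well-posedness for $F=0$ under (K) and $M_\lambda(c_0)<\infty$. Cepeda extended this as follows.

**Theorem A** ([6, Theorem 2.5]). *Assume (K), that $F$ is locally Lipschitz with $F$ and $DF$ bounded, and that $\int[(1-\theta_1)^\lambda+\sum_{i\ge2}\theta_i^\lambda]\,d\beta<\infty$. If $M_\lambda(c_0)<\infty$, there is a unique solution with locally bounded $M_\lambda$ that satisfies (1.1) for all $\lambda$-Hölder $\phi$ vanishing at $0$.*

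Cepeda calls the boundedness of $F$ the main limitation of this result, and notes that his method does not extend to unbounded rates.

For unbounded $K$ and $F$, the best uniqueness results known to us are set in weighted $L^1$ or total variation spaces; see [3] for a general account.

- For $K\le C(1+x+y)$ and integrable power-law fragment distributions, uniqueness holds when $M_0+M_2<\infty$ ([10, 11]; see the discussion after Theorem 1.3 in [9]).
- For non-integrable power-law fragment distributions, Laurençot [9, Theorem 1.3] proves uniqueness among solutions with a bounded moment of order $2+\delta$, when $K$ and $F$ vanish suitably at small sizes. His existence theorem requires an $x\log\log x$ moment.
- Semigroup methods apply when fragmentation dominates coagulation. Banasiak [2] assumes $K\le C[(1+F(x))^\sigma+(1+F(y))^\sigma]$ with $\sigma<1$, and data that integrate $(1+F)^\sigma(1+x^m)$ for some $m>1$. For power laws, [4] develops this approach over the space of finite number and mass.

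In these results each particle splits at a finite total rate, and that rate is bounded near $x=0$.

### 1.3 New results

For $r\ge\lambda$ let
$$\Psi(r)=\int_\Theta\Big(\sum_i\theta_i^r-1\Big)\beta(d\theta),\qquad\text{so that }B(x^r)=\Psi(r)x^r .$$
The integrand is bounded in modulus by $(1\vee r)\,b(\theta)$. Hence $\Psi$ is finite, continuous and nonincreasing, and $\Psi(1)\le0$. If $\Psi(\lambda)\ge0$, then $\beta$ is not carried by $\theta=0$, so $\Psi$ is strictly decreasing.

We distinguish three regimes and define an exponent $p\in[\lambda,1]$ in each.

**(I)** $F$ is bounded, or $\Psi(\lambda)<0$. Put $p=\lambda$. Nothing more is assumed.

**(II)** $F$ is unbounded and $\Psi(\lambda)>0$. Let $p\in(\lambda,1]$ be the zero of $\Psi$, that is, the Malthusian exponent [5]. We assume that $F$ is bounded on $(0,1]$.

**(III)** $F$ is unbounded and $\Psi(\lambda)=0$. Put $p=\lambda$. We assume that, for some $a\in(0,1]$, both of the following hold:

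- $F$ is bounded on $(0,1]$, or $\liminf_{x\to0}x^aF(x)>0$;
- $F$ is bounded on $[1,\infty)$, or $\liminf_{x\to\infty}x^{-a}F(x)>0$, or the initial data considered have finite $M_{\lambda+a}$.

When $F$ is unbounded, mass entering from infinity has to be excluded. The classical example is $K=0$, $F(x)=x$ and uniform binary splitting, for which $e^t(1+x)^{-3}dx$ is a weak solution with growing mass. Let $\chi_R(x)=\min\{1,(2-x/R)_+\}$, and for $u\ge0$ define the flux
$$\Gamma_R[u](x)=F(x)\int_\Theta\sum_iu(\theta_ix)\big[\chi_R(\theta_ix)-\chi_R(x)\big]\beta(d\theta)\ \ge0,\qquad J_R=\Gamma_R[x^p].$$
A weak solution is *admissible* if $M_p(c_t)$ is locally bounded and
$$\lim_{R\to\infty}\int_0^T\langle c_t,J_R\rangle\,dt=0\qquad\text{for every }T.$$

If $F$ is bounded, every weak solution is admissible. If $\beta$ is conservative, $p=1$ and $F$ is bounded near $0$, then admissible means exactly mass-conserving. Both facts are proved after Lemma 2.3.

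**Theorem 1.** *Assume (K), (F), (β) and one of (I)–(III). For every $c^{in}\ge0$ with $M_\lambda(c^{in})+M_p(c^{in})<\infty$, there is exactly one admissible solution with $c_0=c^{in}$.*

*Moreover, in the metric $\mathfrak d$ defined in (4.1), any two such solutions satisfy*
$$\mathfrak d(c_t,d_t)\le C_T\,\mathfrak d(c_0,d_0)\qquad(t\le T).$$
*The constant depends only on $T$, the coefficients, and bounds on the initial moments assumed finite.*

Theorem A falls within regime (I). The following special cases are immediate from Theorem 1 and Lemma 2.3.

**Corollary.** *Assume (K) and (β).*

1. *Let $\beta$ be conservative and $F(x)=x^\alpha$ with $\alpha\ge0$. Every datum with $M_\lambda+M_1<\infty$ has exactly one mass-conserving weak solution. If $\lambda<1$, the same holds for every $F$ that satisfies (F) and is bounded near $0$.*
2. *Let $\lambda=1$, so that (β) reduces to $\int(1-\theta_1)\,d\beta<\infty$. Let $F(x)=x^\alpha$ with any $\alpha\in\mathbb R$. Every datum of finite mass has exactly one admissible solution.*

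For instance, for $K=x+y$, $F=x^\alpha$ with $\alpha>0$, and uniform binary splitting, the condition $M_0+M_2<\infty$ is replaced by $M_1<\infty$.

In regime (II), the additional moment $M_p$ is necessary.

**Theorem 2.** *Assume (K), (β), (II), and $\liminf_{x\to\infty}x^{-a}F(x)>0$ for some $a>0$. If a weak solution exists on some interval $[0,T]$ with $T>0$, then $M_p(c_0)<\infty$.*

The bound on $DF$ cannot be dropped.

**Theorem 3.** *Let $K=x^\lambda+y^\lambda$ and $F(x)=x\sin^2(\pi x)$. Let $\beta$ be uniform binary splitting, so that $B\phi(x)=2\int_0^1\phi(zx)\,dz-\phi(x)$. Let $1<s<1+\lambda$. For all small $\mu>0$, there are two distinct mass-conserving weak solutions with initial datum*
$$c^{in}=\mu\sum_{j\ge1}j^{-1-s}\delta_j .$$

This datum has finite moments of all orders below $s$, and every hypothesis of Theorem 1 holds except the bound on $DF$. For $\lambda=1$, it shows that the second moment in the classical uniqueness condition cannot be lowered for measure data and general $F$. Norris [11] gave an earlier non-uniqueness example, for pure coagulation with a specially built, rapidly growing kernel.

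**Scope.** Theorem 1 does not treat rates unbounded at $0$ when $\Psi(\lambda)>0$, nor the borderline rates excluded in (III). The $L^1$ results above allow rough or superpolynomial $F$ at the price of higher moments, so Theorem 1 does not contain them.

**Method.** The distance of [6, 7] is dual to the constraint $|D\phi|\le x^\lambda$. It produces a term $DF\cdot B\phi$ of the same order as $F$, which is the obstruction in [6]. We instead propagate two constraints, $|\phi|\le\varepsilon w$ and $|D\phi|\le v$, along the backward linearised equation. The first makes $B\phi$ small compared with $v$. The weight $v$ is strictly dissipated by fragmentation, and this absorbs the bad term.

Several ingredients have precedents. Backward linearised equations were used for coagulation by Kolokoltsov [8], and bounded-Lipschitz norms in [1]. Compensating a sublinear weight by a dissipated higher power appears in [9]. Our coagulation estimates adapt those of [7].

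## 2. Preliminaries

The derivative bounds in (K) and (F) are not used in Sections 2 and 3. Put $m_r(x)=x^\lambda+x^r$. A *weight* is a locally Lipschitz function $u>0$ such that $|Du|\le Cu$ and $u(sx)\le Cs^\lambda u(x)$ for $0<s\le1$. Whenever we bound $D\phi$, the function $\phi$ is understood to be locally Lipschitz.

**Lemma 2.1.** *Let $w\le Cv$ be weights and $0<\varepsilon\le1$. If $|\phi|\le\varepsilon w$ and $|D\phi|\le v$, then*
$$|\phi(\theta_1x)-\phi(x)|+\sum_{i\ge2}|\phi(\theta_ix)|\le Cv(x)\,b_\varepsilon(\theta),\qquad b_\varepsilon=\min(\varepsilon,1-\theta_1)+\varepsilon\sum_{i\ge2}\theta_i^\lambda\le b,$$
*with $C$ independent of $\varepsilon$. Hence $|B\phi|\le C\omega(\varepsilon)v$, where $\omega(\varepsilon)=\int b_\varepsilon\,d\beta\to0$ as $\varepsilon\to0$.*

*Proof.* The first difference is at most $C\varepsilon w(x)$. It is also at most $\int_{\theta_1}^1v(sx)\,ds/s\le C(1-\theta_1)v(x)$. Further, $|\phi(\theta_ix)|\le C\varepsilon\theta_i^\lambda w(x)$. The limit follows by dominated convergence. ∎

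In particular, $|Bu|\le Cu$ for every weight $u$.

**Lemma 2.2.** *Let $\lambda\le r\le1$, $q\ge r$ and $h=m_r+x^{\lambda+q-r}$. If $|\phi|\le m_r$ and $|D\phi|\le m_q$, then*
$$(x\vee y)^\lambda|A\phi(x,y)|\le C\min\big\{m_r(x\wedge y)\,h(x\vee y),\ m_q(x)\,h(y)\big\}.$$

*Proof.* Let $y\le x$. Then $|A\phi|\le C(y/x)m_q(x)+m_r(y)$. Since $y/x\le(y/x)^r\le(y/x)^\lambda$,
$$x^{\lambda-1}y\,m_q(x)\le x^\lambda y^\lambda+x^{\lambda+q-r}y^r\le m_r(y)h(x).\tag{2.1}$$
The left side of (2.1) is also at most $y^\lambda m_q(x)$. The remaining term $x^\lambda m_r(y)$ obeys both claimed bounds.

For $y>x$, the first bound follows by symmetry. It implies the second because $m_r\le2m_q$. ∎

We use two identities repeatedly. First, for $\phi=x^rg$,
$$B\phi(x)=\Psi(r)\phi(x)+x^r\int_\Theta\sum_i\theta_i^r\,[g(\theta_ix)-g(x)]\,\beta(d\theta).\tag{2.2}$$
Thus $B\phi\le\Psi(r)\phi$ if $g$ is nondecreasing, and $B\phi\ge\Psi(r)\phi$ if $g$ is nonincreasing. Second,
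$$FB(\chi_Ru)=\chi_RFBu+\Gamma_R[u].\tag{2.3}$$
Since $|D\chi_R|\le2$, Lemma 2.1 gives, for every weight $u$ and uniformly in $R>0$,
$$\Gamma_R[u]\le CFu\,\mathbf 1_{x>R}.\tag{2.4}$$

**Lemma 2.3.** *Let $c$ be a weak solution.*

*(a) Suppose $F$ is bounded on $(0,1]$. Then (1.1) holds, with absolutely convergent integrals, for every $\phi\ge0$ that vanishes for large $x$ and satisfies $\phi+|D\phi|\le Cx^\lambda$.*

*(b) Suppose $F$ is bounded, $r\in[\lambda,1]$ and $M_r(c_0)<\infty$. Then $M_r(c_t)$ is locally bounded, and (1.1) holds whenever $|\phi|+|D\phi|\le Cm_r$.*

*Proof.* (a) Suppose $\phi=0$ on $(R,\infty)$. Test with $(1-\chi_\rho)\phi$ and let $\rho\downarrow0$. By Lemmas 2.1 and 2.2, dominated convergence applies to every term except the fragmentation integral over $x>R$. There the integrand is nonnegative and increases to $FB\phi$. Monotone convergence applies, and the equation shows that the limit is finite.

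(b) If $M_r(c_t)$ is locally bounded, test with $(\chi_R-\chi_{1/R})\phi$ and use dominated convergence. This settles the case $r=\lambda$.

We may therefore test with $\phi=\min(x^r,L^{r-\lambda}x^\lambda)$. It satisfies $A\phi\le0$ and, by (2.2), $B\phi\le\Psi(\lambda)\phi$. Gronwall's lemma and $L\to\infty$ bound $M_r(c_t)$. ∎

We can now justify the two remarks on admissibility. If $F$ is bounded, then $J_R\le Cx^\lambda\mathbf 1_{x>R}$ by (2.4), so every weak solution is admissible.

Next let $\beta$ be conservative, $p=1$, $F$ bounded near $0$, and $M_1(c_t)$ locally bounded. Test with $x\chi_R$. We have $FB(x\chi_R)=J_R$, and the coagulation term tends to $0$ by Lemma 2.2 and dominated convergence. Hence
$$M_1(c_t)-M_1(c_0)=\lim_{R\to\infty}\int_0^t\langle c_s,J_R\rangle\,ds .$$
So admissibility is equivalent to mass conservation.

**Lemma 2.4.** *Suppose $\Psi(\lambda)\le0$, and let $c$ be admissible, with $p=\lambda$.*

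*(a) For $0\le\eta\le1$,*
$$|\Psi(\lambda+\eta)|\int_0^T\big\langle c_t,\,Fx^\lambda\min(x^\eta,x^{-\eta})\big\rangle\,dt\le C,$$
*where $C$ depends only on $\lambda$, $\kappa$, $T$ and $\sup_{t\le T}M_\lambda(c_t)$.*

*(b) If $a\in(0,1]$ and $M_{\lambda+a}(c_0)<\infty$, then $M_{\lambda+a}(c_t)$ is locally bounded.*

*Proof.* Let $g\ge0$ be nondecreasing, with $g$ and $Dg$ bounded. Put $\phi=x^\lambda g$ and $\phi_\rho=(1-\chi_\rho)\phi$. By (2.2), $B\phi_\rho\le0$. By (2.3),
$$FB(\chi_R\phi_\rho)\le-\chi_RF|B\phi_\rho|+\|g\|_\infty J_R .$$
Test with $\chi_R\phi_\rho$, and let $R\to\infty$ and then $\rho\to0$. Admissibility, Fatou's lemma and Lemma 2.2 give
$$\langle c_t,\phi\rangle+\int_0^t\langle c_s,F|B\phi|\rangle\,ds\le\langle c_0,\phi\rangle+\int_0^tQ(c_s,\phi)\,ds.$$

For (a), take $g=x^\eta/(1+x^\eta)$ and put $g_*=x^\eta/(1+x^\eta)^2\ge\frac14\min(x^\eta,x^{-\eta})$. Then $g\ge g_*$, and $g(x)-g(sx)\ge(1-s^\eta)g_*(x)$ for $0<s\le1$. So (2.2) gives $-B\phi\ge|\Psi(\lambda+\eta)|x^\lambda g_*$. Also $|Q(c_s,\phi)|\le CM_\lambda(c_s)^2$.

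For (b), take $g=(x\wedge L)^a$. For $y\le x$ we have $\phi(x+y)\le(1+y/x)^2\phi(x)$, so $KA\phi\le3\kappa y^\lambda\phi(x)$. Apply Gronwall's lemma and let $L\to\infty$. ∎

## 3. The two weights

Define weights $w,v$ and an exponent $q\in[p,2]$ as follows.

- In (I): $w=v=x^\lambda$ and $q=\lambda$.
- In (II): $w=x^p-x^\lambda+2(x\wedge1)^\lambda$, $v=m_q$ and $q=2p-\lambda$. Note that $w\asymp m_p$.
- In (III): $w=x^\lambda(x\wedge1)^{\eta_0}$, $v=(x\vee1)^{\eta_1}w$ and $q=\lambda+\eta_1$. Here $\eta_0=0$ if $F$ is bounded on $(0,1]$, and $\eta_0=a/3$ otherwise. Likewise $\eta_1=0$ if $F$ is bounded on $[1,\infty)$, and $\eta_1=a/3$ otherwise.

In all cases $w\le Cm_p$, $v\le Cm_q$ and $w\le Cv$. From now on, $h=m_p+x^{\lambda+q-p}$.

**Lemma 3.1.** *There are $\delta>0$ and $C$ such that, for all $L\ge1$,*
$$FBw+Lm_p\le CL^2w,\qquad FBv+\delta Fv+Lm_q\le CL^2v.\tag{3.1}$$

*Proof.* Since $|Bw|\le Cw$ and $|Bv|\le Cv$, the inequalities hold on compact subsets of $(0,\infty)$. They also hold near an endpoint, $0$ or $\infty$, at which $F$ is bounded, because there $w\asymp m_p$ and $v\asymp m_q$.

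Near an endpoint at which $F$ is unbounded, we claim that
$$Bw\le0\quad\text{and}\quad Bv\le-2\delta v\tag{3.2}$$
for some $\delta>0$.

In (I), this follows from $\Psi(\lambda)<0$.

In (II), only $x\to\infty$ matters. Since $\Psi(p)=0$, dominated convergence gives
$$Bw(x)\le-\Psi(\lambda)x^\lambda+2\int\sum_{i\ge2}(\theta_ix\wedge1)^\lambda\,d\beta=x^\lambda\big(-\Psi(\lambda)+o(1)\big).$$
Moreover $Bv/v\to\Psi(q)<0$.

In (III), $Bw\le0$ everywhere by (2.2). On $(0,1]$ we have $Bv=\Psi(\lambda+\eta_0)v$. As $x\to\infty$, $Bv/v\to\Psi(\lambda+\eta_1)$ by Lemma 2.1 and dominated convergence. Since $\Psi(\lambda+a/3)<0$, the claim follows.

Now (3.2) implies (3.1) wherever $w\asymp m_p$ and $v\asymp m_q$. The only remaining case is (III) near $0$ with $\eta_0=a/3$. There $w=v=x^{\lambda+a/3}$ and $x^{-a/3}\le C\sqrt F$. Both $Lm_p$ and $Lm_q$ are therefore at most
$$2Lx^\lambda\le CL\sqrt F\,w\le\delta Fw+CL^2w .$$
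Together with $Bw=Bv\le-2\delta w$, this gives (3.1). ∎

**Lemma 3.2.** *Every admissible solution satisfies $\langle c_t,h\rangle\in L^2(0,T)$. Moreover,*
$$\int_0^T\langle c_t,\Gamma_R[w]\rangle\,dt\to0\quad\text{both as }R\to\infty\text{ and as }R\to0 .$$

*Proof.* We have $h\le2m_p$, except in (III) with $\eta_1=a/3$. In that case $M_{\lambda+2a/3}(c_t)\in L^1(0,T)$, either by Lemma 2.4(a) with $\eta=a/3$ or by Lemma 2.4(b). The first claim then follows from $M_{\lambda+a/3}^2\le M_\lambda M_{\lambda+2a/3}$.

*The limit $R\to\infty$.* In (I) and (III), $\Gamma_R[w]\le J_R$. In (II), $w\le2x^p+x^\lambda\chi_1$, so for $R\ge2$
$$\Gamma_R[w]\le2J_R+\mathbf 1_{x>R}\,FB(x^\lambda\chi_1).$$
The function $FB(x^\lambda\chi_1)$ is integrable against $c_t\,dt$ by Lemma 2.3(a). So the limit is $0$.

*The limit $R\to0$.* Fix $R_0$ such that $\Gamma_{R_0}[w]$ is integrable against $c_t\,dt$. For $R\le R_0$, by (2.4),
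$$\Gamma_R[w]\le CFw\,\mathbf 1_{x\le2R_0}+\Gamma_{R_0}[w].$$
The first term is also integrable. This is clear if $F$ is bounded near $0$. Otherwise it follows from Lemma 2.4(a), with $\eta=0$ in (I) and $\eta=a/3$ in (III). Finally, $\Gamma_R[w]\to0$ pointwise, by (2.3) and Lemma 2.1. Dominated convergence concludes the proof. ∎

## 4. Uniqueness and stability

On measures with $M_\lambda+M_p<\infty$, define the metric
$$\mathfrak d(c,d)=\sup\big\{\langle c-d,\psi\rangle:\ \psi\in\mathrm{Lip}_c,\ |\psi|\le w,\ |D\psi|\le v\big\}.\tag{4.1}$$

**Proposition 4.1.** *Under the hypotheses of Theorem 1, let $c,d$ be admissible solutions. Put $\sigma_t=(c_t+d_t)/2$ and $H(t)=1+\langle\sigma_t,h\rangle$. Then*
$$\mathfrak d(c_T,d_T)\le C\exp\Big(C\int_0^TH^2\,dt\Big)\,\mathfrak d(c_0,d_0),$$
*where $C$ depends only on the coefficients.*

The integral is finite by Lemma 3.2, so this proves uniqueness.

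*Proof.* Let $\mu_t=c_t-d_t$. By the symmetry of $K$, for $\phi\in\mathrm{Lip}_c$,
$$\langle\mu_t,\phi\rangle=\langle\mu_0,\phi\rangle+\int_0^t\langle\mu_s,\mathcal L_s\phi\rangle\,ds,\qquad \mathcal L_t\phi=\int KA\phi\;\sigma_t(dy)+FB\phi.\tag{4.2}$$
Fix $\psi$ as in (4.1).

**Step 1: a truncated backward equation.** Let $0<4\rho<R$ and $N=\kappa+4$. Put
$$\chi=\chi_R-\chi_\rho,\qquad \zeta(x)=\min\{1,(x/\rho)^N,(2R/x)^N\}.$$
Then $\zeta=1$ on the support of $\chi$, and $|D\zeta|\le N\zeta$. By (F), $1+F\le C(x\vee x^{-1})^\kappa$. Hence $\zeta F$ and $\zeta(1+x)^3/w$ are bounded.

Let $\sigma^k_t$ be the restriction of $\sigma_t$ to $[1/k,k]$. Let $B_k$ be the operator $B$ for the restriction of $\beta$ to $\{1-\theta_1>1/k\}$, which is a finite measure. By Lemma 2.1, for $k$ large depending on $\rho$ and $R$,
$$\zeta F|(B-B_k)w|\le w,\qquad \zeta F|(B-B_k)v|\le v.\tag{4.3}$$

Define
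$$\mathcal T_t\phi=\zeta\Big[\int KA\phi\,\sigma_t^k(dy)+FB_k\phi\Big].$$
Then $\mathcal T_t\phi=G_t\phi+S_t\phi$ and, almost everywhere, $D(\mathcal T_t\phi)=\widetilde G_t(D\phi)+\widetilde S_t\phi$, where
$$\begin{aligned}
G_t\phi&=\zeta\Big[\int_{y\le x}K\,[\phi(x+y)-\phi(x)]\,\sigma^k_t(dy)+FB_k\phi\Big],\\
S_t\phi&=\zeta\Big[\int_{y>x}KA\phi\,\sigma^k_t(dy)-\int_{y\le x}K\phi(y)\,\sigma^k_t(dy)\Big],\\
\widetilde G_tz&=\zeta\Big[\int K\Big[\frac{x}{x+y}z(x+y)-z(x)\Big]\sigma^k_t(dy)+FB_kz\Big],\\
\widetilde S_t\phi&=\int D_x(\zeta K)\,A\phi\,\sigma^k_t(dy)+D(\zeta F)\,B_k\phi .
\end{aligned}$$
For the derivatives of $\zeta K$, $\zeta F$ and $\psi$ we take upper right Dini derivatives. These are Borel and obey the assumed bounds everywhere.

Consider the pointwise system
$$\phi_t=\psi+\int_t^T(G_s\phi_s+S_s\phi_s)\,ds,\qquad z_t=D\psi+\int_t^T(\widetilde G_sz_s+\widetilde S_s\phi_s)\,ds.\tag{4.4}$$
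For fixed $\rho,R,k$, its operators are bounded, uniformly in time, on pairs of Borel functions with norm $\sup|\phi|/w+\sup|z|/v$. So Picard iteration converges to a jointly Borel solution, which is Lipschitz in $t$ for this norm.

By induction and Fubini's theorem, every iterate satisfies $\phi_t(x')-\phi_t(x)=\int_x^{x'}z_t(y)\,dy/y$. The limit does too, so $z_t=D\phi_t$ a.e.

**Step 2: bounds independent of $\rho,R,k$.** Suppose $|\phi|\le\varepsilon w$ and $|D\phi|\le v$, with $\varepsilon\le1$. We estimate the four operators.

For a weight $u$ and $y\le x$,
$$K\,|u(x+y)-u(x)|\le Cx^{\lambda-1}y\,u(x)\le Cy^\lambda u(x).$$
For $y>x$, inequality (2.1) with the variables exchanged gives
$$K\frac x{x+y}v(x+y)\le Cy^{\lambda-1}x\,m_q(y)\le Cm_p(x)h(y).$$
With (4.3), these imply
$$G_tw\le\zeta\,[FBw+CHw]+w,\qquad \widetilde G_tv\le\zeta\,[FBv+CHm_q]+v .$$

Next, $|D_x(\zeta K)|\le C\zeta(x\vee y)^\lambda$ and $|D(\zeta F)|\le C\zeta(1+F)$. Lemmas 2.1 and 2.2 therefore give
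$$|S_t\phi|\le C\zeta Hm_p,\qquad |\widetilde S_t\phi|\le C\zeta Hm_q+C_*\,\omega(\varepsilon)\,\zeta(1+F)v .$$
None of these constants depends on $\varepsilon,\rho,R,k$.

Fix $\varepsilon$ so that $C_*\omega(\varepsilon)\le\delta$. Lemma 3.1, with $L=CH/\varepsilon$, and $\zeta\le1$ yield
$$G_t(\varepsilon w)+|S_t\phi|\le C_1H^2\,\varepsilon w,\qquad \widetilde G_tv+|\widetilde S_t\phi|\le C_1H^2\,v,\tag{4.5}$$
with $C_1$ independent of $\rho,R,k$.

The loss rates in $G_t$ and $\widetilde G_t$ are bounded. So there is $\Lambda=\Lambda(\rho,R,k)$ such that $\Lambda+G_t$ and $\Lambda+\widetilde G_t$ preserve positivity. By (4.4),
$$e^{\Lambda(T-t)}\phi_t=\psi+\int_t^Te^{\Lambda(T-s)}\big[(\Lambda+G_s)\phi_s+S_s\phi_s\big]ds,$$
and similarly for $z_t$. Put
$$U(t)=\max\Big\{\sup\frac{|\phi_t|}{\varepsilon w},\ \sup\frac{|z_t|}{v}\Big\}.$$
Positivity and (4.5) give
$$e^{\Lambda(T-t)}U(t)\le\varepsilon^{-1}+\int_t^T(\Lambda+C_1H(s)^2)\,e^{\Lambda(T-s)}U(s)\,ds .$$
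In Gronwall's lemma the factor involving $\Lambda$ cancels, and we obtain
$$|\phi_t|\le Ew,\qquad|D\phi_t|\le Ev,\qquad E=\varepsilon^{-1}\exp\Big(C_1\int_0^TH^2\,dt\Big).\tag{4.6}$$

**Step 3: duality.** The functions $f_s=\chi\mathcal T_s\phi_s$ are supported in $[\rho,2R]$ and are Lipschitz uniformly in $s$. Also $\chi\phi_t=\chi\psi+\int_t^Tf_s\,ds$.

Apply (4.2) to $f_s$ at time $s$ and integrate over $s\in[0,T]$. Add (4.2) for $\chi\psi$ at time $T$. Fubini's theorem gives
$$\langle\mu_T,\chi\psi\rangle-\langle\mu_0,\chi\phi_0\rangle=\int_0^T\big\langle\mu_t,\ \mathcal L_t(\chi\phi_t)-\chi\mathcal T_t\phi_t\big\rangle\,dt.\tag{4.7}$$
To justify Fubini for the fragmentation term, fix $\bar\phi\in\mathrm{Lip}_c$ with $\bar\phi\ge\mathbf 1_{[\rho,2R]}$. For large $x$ we have $|Bf_s|\le CB\bar\phi$, and $FB\bar\phi$ is integrable by the definition of a weak solution. The other terms are controlled by Lemmas 2.1 and 2.2.

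Since $\chi\zeta=\chi$, the function paired with $\mu_t$ in (4.7) is $e_1+e_2+e_3$, where
$$\begin{aligned}
e_1&=\chi\int KA\phi_t\,(\sigma_t-\sigma^k_t)(dy)+\chi F(B-B_k)\phi_t,\\
e_2&=\int K\,[A(\chi\phi_t)-\chi(x)A\phi_t]\,\sigma_t(dy),\\
e_3&=F\,[B(\chi\phi_t)-\chi B\phi_t].
\end{aligned}$$
We estimate these using (4.6) and $|\mu_t|\le2\sigma_t$.

First,
$$|e_1|\le CE\chi m_q\Big[\langle\sigma_t-\sigma_t^k,h\rangle+F\int_{1-\theta_1\le1/k}b\,d\beta\Big].$$
Its contribution to (4.7) tends to $0$ as $k\to\infty$, for fixed $\rho,R$.

Second, the integrand of $e_2$ vanishes when $x,y\in[2\rho,R/2]$. By Lemma 2.2 it is bounded by $CE\,m_p(x\wedge y)h(x\vee y)$, which is integrable against $\sigma_t(dx)\sigma_t(dy)dt$. So its contribution tends to $0$ as $\rho\to0$ and $R\to\infty$, uniformly in $k$.

Third, $|e_3|\le E(\Gamma_R[w]+\Gamma_\rho[w])$. By Lemma 3.2, its contribution tends to $0$ in the same limit, uniformly in $k$.

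Finally, $|\langle\mu_0,\chi\phi_0\rangle|\le CE\,\mathfrak d(c_0,d_0)$, because $|D\chi|\le2$ and $w\le Cv$. Let $k\to\infty$, and then $\rho\to0$ and $R\to\infty$. We obtain $\langle\mu_T,\psi\rangle\le CE\,\mathfrak d(c_0,d_0)$. ∎

## 5. Existence

We state the compactness argument in a form that also serves for Theorem 3.

**Proposition 5.1.** *Assume the hypotheses of Theorem 1, except the bound on $DF$. Let $K_n$ and $F_n$ be continuous, and suppose that:*

- *$K_n$ is symmetric, $0\le K_n\le K$, and $K_n=K$ on $[2/n,n]^2$;*
- *if $F$ is unbounded near $0$, then $K_n(x,y)=0$ for $x\wedge y<1/n$;*
- *$F_n$ is bounded, $0\le F_n\le F$, and $F_n=F$ on $[1/n,n]$;*
- *$0\le\beta_n\le\beta$ and $(1+\|F_n\|_\infty)\int b\,d(\beta-\beta_n)\le1/n$.*

*Let $c^n$ be weak solutions for $(K_n,F_n,\beta_n)$ with $\langle|c_0^n-c^{in}|,m_p\rangle\to0$. Then a subsequence converges vaguely, for every $t$, to an admissible solution with datum $c^{in}$.*

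*Proof.* Fix $T$, and discard finitely many $n$ when necessary. An index $n$ marks objects built from the approximate coefficients. Lemma 2.3(b) justifies all the test functions used below.

**Step 1: moments.** We have $A(x^p)\le0$ and $F_n\Psi_n(p)\le F_n\Psi(p)+1\le C$. Hence $M_p(c_t^n)\le C$ on $[0,T]$.

In (II) we also need to bound $M_\lambda$. Write $w=x^p+(x\wedge1)^\lambda-g$ with $g=(x^\lambda-1)_+$. The first two terms are subadditive and $g$ is nondecreasing. Therefore
$$K_nAw\le\kappa(x\vee y)^\lambda g(x\wedge y)\le\kappa\,x^py^p .$$
Also $F_nB_nw\le Cw$, by Lemmas 2.1 and 3.1. Thus
$$\frac d{dt}\langle c^n_t,w\rangle\le CM_p(c^n_t)^2+C\langle c_t^n,w\rangle .$$
In all regimes we conclude that
$$\sup_n\sup_{t\le T}\langle c^n_t,m_p\rangle\le C.\tag{5.1}$$

**Step 2: large sizes.** Let $\phi=x^p(1-\chi_R)$. By (2.3), $F_nB_n\phi=F_n\Psi_n(p)\phi-J^n_R$. For $y\le x$ we have $K_nA\phi\le Cy^\lambda x^p\mathbf 1_{x>R/2}$.

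Put $\tau_R(t)=\sup_n\langle c_t^n,x^p\mathbf 1_{x>R}\rangle$. Then
$$\langle c^n_t,x^p\mathbf 1_{x>2R}\rangle+\int_0^t\langle c^n_s,J^n_R\rangle\,ds\le\tau_R(0)+C\int_0^t\tau_{R/2}(s)\,ds .$$
The bounded function $\tau=\lim_{R\to\infty}\tau_R$ thus satisfies $\tau(t)\le C\int_0^t\tau$, so $\tau=0$. By dominated convergence, there is $e(R)\to0$ such that, for all $n$ and $t\le T$,
$$\langle c^n_t,x^p\mathbf 1_{x>2R}\rangle+\int_0^t\langle c^n_s,J^n_R\rangle\,ds\le e(R).\tag{5.2}$$

**Step 3: small sizes.** Put $\ell_n=1/n$ if $F$ is unbounded near $0$, and $\ell_n=0$ otherwise. We claim that
$$\lim_{\rho\to0}\limsup_{n\to\infty}\int_0^T\langle c_t^n,\,x\mathbf 1_{\ell_n\le x\le\rho}\rangle\,dt=0.\tag{5.3}$$
For $\lambda<1$ this follows from (5.1). So let $\lambda=p=1$. Lemma 2.4 applies to $c^n$, since $F_n$ is bounded and $\Psi_n(1)\le0$. Note also that $\Psi_n\to\Psi$.

Suppose first that $\Psi(1)=0$ and $F$ is unbounded near $0$. For small $\rho$ we have $F_n\ge x^{-a}/C$ on $[1/n,\rho]$. Lemma 2.4(a) with $\eta=a/2$ then bounds the integral in (5.3) by $C\rho^{a/2}$.

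In the remaining cases, $F$ is bounded near $0$ or $\Psi(1)<0$. By (5.1), or by Lemma 2.4(a) with $\eta=0$,
$$\int_0^T\langle c^n_t,F_nx\mathbf 1_{x\le2R}\rangle\,dt\le C_R .$$
For $\gamma,\rho\in(0,1)$, take $\phi=xg$ with $g=\big(\min\{1,(\rho/x)^\gamma\}-\rho^\gamma\big)_+$. Since $g$ is nonincreasing, $A\phi\le0$. Since $g(sx)-g(x)\le1-s^\gamma$ for $0<s\le1$, identity (2.2) gives
$$B_n\phi\le[\Psi(1)-\Psi(1+\gamma)]\,x .$$
For $R\ge1$ we have $g\le\chi_R$, so $F_nB_n\phi\le J_R^n$ on $x>2R$. Hence
$$(1-\rho^\gamma)\langle c^n_t,x\mathbf 1_{x\le\rho}\rangle\le\langle c^n_0,\phi\rangle+C_R[\Psi(1)-\Psi(1+\gamma)]+e(R).$$
Let $n\to\infty$, $\rho\to0$, $\gamma\to0$ and $R\to\infty$, in this order. This proves (5.3).

**Step 4: passage to the limit.** Let $\phi\in\mathrm{Lip}_c$ be supported in $(0,R]$. The functions $F_nB_n\phi$ vanish below the support of $\phi$. By Lemma 2.1, they converge locally uniformly to the continuous function $FB\phi$. Moreover,
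$$|F_nB_n\phi|\le C_\phi J^n_R\ \text{ on }x>2R,\qquad K_n|A\phi|\le C_\phi(x\vee y)^\lambda\min(x,y,1).\tag{5.4}$$
Together with (5.1) and (5.2), this gives
$$|\langle c^n_t-c^n_s,\phi\rangle|\le C_{\phi,R}|t-s|+C_\phi e(R).$$
So the maps $t\mapsto\langle c^n_t,\phi\rangle$ are equicontinuous. The Arzelà–Ascoli theorem and a diagonal argument, also over $T$, give a subsequence converging vaguely for every $t$ to a vaguely continuous family $c_t$.

Since $J^n_R\to J_R$ locally uniformly and $J_R$ is continuous, Fatou's lemma transfers (5.1) and (5.2) to $c$.

The fragmentation term in (1.1) passes to the limit, by local uniform convergence, (5.2) and (5.4). In the coagulation term, $K_n=K$ on any given compact set for large $n$. The regions $x\vee y>2R$ and $x\wedge y<\rho$ contribute arbitrarily little, by (5.1)–(5.4). So $c$ is a weak solution, and (5.2) shows that it is admissible. ∎

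**Proof of Theorem 1.** Take
$$K_n=K\,(1-\chi_{1/n}(x))(1-\chi_{1/n}(y)),\qquad F_n=F\chi_n(1-\chi_{1/(2n)}).$$
Let $\beta_n$ be the restriction of $\beta$ to $\{1-\theta_1>\varepsilon_n\}$, with $\varepsilon_n>0$ small enough for Proposition 5.1.

These coefficients satisfy the hypotheses of Theorem A, since $F_n\in\mathrm{Lip}_c$ and $\beta_n$ is finite. That theorem provides solutions $c^n$ with $c^n_0=c^{in}$, and Proposition 5.1 gives an admissible solution.

Uniqueness and stability follow from Proposition 4.1. The stated dependence of $C_T$ follows from (5.1) and the proofs of Lemmas 2.4 and 3.2. ∎

## 6. Proof of Theorem 2

Let $r\in[\lambda,p]$, so that $\Psi(r)\ge0$. Put $\phi=\min(x^r,L^{r-\lambda}x^\lambda)$.

The function $\chi_R\phi/x^r$ is nonincreasing, so $B(\chi_R\phi)\ge\Psi(r)\chi_R\phi$ by (2.2). The function $\phi$ is nondecreasing, so $A\phi\ge-\phi(x\wedge y)$. Hence $Q(c,\phi)\ge-\kappa M_\lambda(c)\langle c,\phi\rangle$.

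Test with $\chi_R\phi$, using Lemma 2.3(a), and let $R\to\infty$. For $0\le s\le t\le T$ we obtain
$$\langle c_s,\phi\rangle+\Psi(r)\int_s^t\langle c_\tau,F\phi\rangle\,d\tau\le\langle c_t,\phi\rangle+C\int_s^t\langle c_\tau,\phi\rangle\,d\tau,$$
with $C$ independent of $L$.

Suppose $M_r(c_t)<\infty$ for some $t>0$. Gronwall's lemma backwards in time, followed by $L\to\infty$, gives
$$\sup_{s\le t}M_r(c_s)<\infty,\qquad\text{and, if }r<p,\qquad\int_0^t\langle c_s,Fx^r\rangle\,ds<\infty .$$
If $r<p$, the lower bound on $F$ then shows that $M_{r+a}(c_{t'})<\infty$ for some $t'\in(0,t)$.

Start from $r=\lambda$ and $t=T$, and repeatedly replace $r$ by $\min(r+a,p)$. After finitely many steps $r=p$, and then $M_p(c_0)<\infty$. ∎

## 7. Proof of Theorem 3

Particles of integer mass do not split. A large integer particle that absorbs a non-integer one does split, and it releases many non-integer fragments. We show that this chain reaction survives when the initial seed of non-integer particles tends to zero.

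### Approximation

Write $X=x\wedge n$ and $Y=y\wedge n$. Put
$$K_n=X^\lambda+Y^\lambda,\qquad F_n=X\sin^2(\pi x),\qquad c_0^n=c^{in}+\varepsilon_n\delta_{1/2}.$$
We consider two sequences of seeds: $\varepsilon_n=0$ and $\varepsilon_n=\mu/n$.

We use the following elementary result [6, Proposition 4.6 and Remark 4.7]. For bounded kernels, a finite $\beta$ with boundedly many fragments, and a finite initial measure, there is a global nonnegative solution satisfying (1.1) for all bounded Borel $\phi$. Its moment $M_\lambda$ is locally bounded if it is initially finite.

Call this solution $c^n$. It conserves mass by Lemma 2.3(b). Testing with $1$ gives $\frac d{dt}M_0\le M_1$. Hence, on $[0,1]$,
$$M_\lambda(c^n_t)\le M_0(c_t^n)+M_1(c^n_t)\le C_0\mu,\tag{7.1}$$
with $C_0$ depending only on $s$.

Proposition 5.1 applies with $p=1$: we are in regime (II) if $\lambda<1$, and in (III) with $0<a<s-1$ if $\lambda=1$. So each sequence of seeds yields, along a subsequence, a mass-conserving solution with datum $c^{in}$. We show that the two limits differ.

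### Test functions

Choose $r\in(0,1)$ with $\lambda+r>s$, and put $\gamma=(\lambda+r)/s-1\in(0,1)$. Let
$$f(x)=1-\cos^{2L}(\pi x),$$
where the integer $L$ is so large that $\bar f=\int_0^1f>(1+r)/2$. Then $\sin^2(\pi x)\le f\le L\sin^2(\pi x)$, and
$$F_n\le Xf\le LF_n,\qquad f(x+y)\ge\frac{f(y)}{2L}-f(x),\qquad|Af|\le C\sqrt{f(x)f(y)}.\tag{7.2}$$
The second inequality follows from $\sin^2(\pi y)\le2\sin^2(\pi(x+y))+2\sin^2(\pi x)$. The third follows from $|Af|\le\|f''\|_\infty\operatorname{dist}(x,\mathbb Z)\operatorname{dist}(y,\mathbb Z)$, which holds because $f$ is smooth and periodic with $f(0)=0$.

Let $\nu\in\{0,r\}$. Since $(zx)\wedge n\ge zX$ for $0\le z\le1$,
$$B(X^\nu f)\ge X^\nu\Big(2\int_0^1z^\nu f(zx)\,dz-1\Big).$$
As $x\to\infty$, the bracket tends to $2\bar f/(1+\nu)-1>0$. So it is at least some $\delta>0$ for $x\ge x_0$. For $x<x_0$ we have $B(X^\nu f)\ge-X^\nu$ and $F_n\le x_0f$. Therefore
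$$F_nB(X^\nu f)\ge\delta F_nX^\nu-CX^\nu f\qquad(\nu=0,r).\tag{7.3}$$
The constants in (7.2) and (7.3) do not depend on $n$ or $\mu$.

For $t\in[0,1]$ define
$$u(t)=\langle c_t^n,f\rangle,\qquad P(t)=\langle c^n_t,X^rf\rangle,\qquad Z(t)=\varepsilon_n+\int_0^t\langle c^n_\tau,F_n\rangle\,d\tau .$$
By symmetry, $Q_n(c,\phi)=\iint X^\lambda A\phi\;c(dx)c(dy)$. We fix $\mu$ small enough for Steps 1 and 2 below. After that, the constants implied by $\lesssim$ and $\gtrsim$ are independent of $n$ and $t$.

### Step 1: $u$ is comparable to $Z$

By (7.1), (7.2), the Cauchy–Schwarz inequality and $X^\lambda\le1+X$,
$$|Q_n(c^n_t,f)|\le C\langle c^n_t,X^\lambda\sqrt f\rangle\langle c^n_t,\sqrt f\rangle\le C\mu\,\langle c_t^n,(1+X)f\rangle\le C\mu\,(u+LZ').$$
Use (7.3) and $Bf\le2$. For small $\mu$,
$$\tfrac\delta2Z'-Cu\le u'\le C(Z'+u).$$
Since $u(0)=Z(0)$, it follows that
$$Z\lesssim u\lesssim Z.\tag{7.4}$$

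If $\varepsilon_n=0$, then $Z(0)=0$ and $Z'\le nu\le CnZ$, so $u\equiv0$. **The first limit solution is therefore carried by the integers for $t\le1$.**

From now on, $\varepsilon_n=\mu/n$.

### Step 2: production of large non-integer particles

Let $\phi=X^rf$. By (7.2),
$$A\phi\ge\frac{X^rf(y)}{2L}-2\phi(x)-\phi(y).$$
By (7.2) and (7.3), $F_nB\phi\ge(\delta/L)X\phi-C\phi$. Consequently
$$P'\ge\frac u{2L}\langle c^n_t,X^{\lambda+r}\rangle-2C_0\mu\,\langle c^n_t,X^\lambda\phi\rangle+\frac\delta L\langle c^n_t,X\phi\rangle-CP .$$
Take $2C_0\mu\le\delta/L$ and use $X^\lambda\le1+X$. With (7.4), we obtain
$$P(t)\gtrsim\int_0^tZ(\tau)\,\langle c^n_\tau,X^{\lambda+r}\rangle\,d\tau.\tag{7.5}$$

### Step 3: the tail persists while $Z$ is small

For $R\ge1$, let $\psi=\mathbf 1_{(R,\infty)}$ and $V(t)=\langle c^n_t,\psi\rangle$. Since $A\psi\ge-\psi(y)$ and $B\psi\ge-1$, we have $V'\ge-CV-Z'$. Also $V(0)\gtrsim R^{-s}$. So there is $k>0$, independent of $n$ and $R$, such that
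$$c^n_t((R,\infty))\ge2kR^{-s}-Z(t).$$

Suppose $Z(t)\le k$, and take $R=(k/Z(t))^{1/s}$. Since $Z\ge\mu/n$ and $s>1$, we have $1\le R\le n$ for all large $n$. Hence
$$\langle c^n_t,X^{\lambda+r}\rangle\ge R^{\lambda+r}Z(t)\gtrsim Z(t)^{-\gamma}.\tag{7.6}$$

### Step 4: a lower bound independent of the seed

We have $P\le\langle c^n_t,(1+X)f\rangle\lesssim Z+Z'$. Since $Z$ is nondecreasing and $t\le1$, this gives $\int_0^tP\lesssim Z(t)$.

Let $t_0\in(0,1]$ satisfy $Z(t_0)\le k$. By (7.5) and (7.6), there is $k_1>0$, independent of $n$ and $t_0$, such that
$$Z(t)\ge k_1\int_0^t(t-\tau)Z(\tau)^{1-\gamma}\,d\tau\qquad(t\le t_0).$$
Let $I=\inf_{0<t\le t_0}Z(t)\,t^{-2/\gamma}$. It is positive because $Z\ge\varepsilon_n>0$. Inserting $Z(\tau)\ge I\tau^{2/\gamma}$ gives $Z(t)\ge k_2I^{1-\gamma}t^{2/\gamma}$, where $k_2>0$ depends only on $k_1$ and $\gamma$. Hence $I^\gamma\ge k_2$.

Thus, for all large $n$ and all $t\in(0,1]$,
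$$\langle c_t^n,f\rangle\gtrsim Z(t)\ge\min\{k,\ k_2^{1/\gamma}t^{2/\gamma}\}.$$

The function $f(x)/x$ is continuous and tends to $0$ at both $0$ and $\infty$, and the masses are bounded. So this lower bound passes to the vague limit. **The second limit solution therefore charges the non-integers at every $t\in(0,1]$**, and it differs from the first. ∎
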